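\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ttb}{{T\bar{T}}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CW}{{\mathcal{W}}}
\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Complexity of $\ttb$-deformation\\ Beyond the Willmore Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At leading order in the cutoff, the volume complexity of a holographic CFT exceeds that of its $\ttb$-deformation by the Willmore energy of the time slice. We determine this difference to all orders, by showing that the deformation acts as a shift of the time slice. We compute the next local term and the first state-dependent term. For every state the first nonvanishing term is a positive square; on a static slice, where the Willmore energy is zero, it is the square of the rate of complexity growth. We then work at finite coupling. For a static exterior with an arbitrary interior, the difference is nonnegative and nondecreasing in the coupling. For slices of small slope in the planar vacuum, it is given by an explicit nonlocal bending energy, uniformly in the coupling. Finally, we give black hole examples in which it is negative at arbitrarily small coupling.
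\end{abstract}

\section{Introduction}
Irrelevant deformations of a quantum field theory can seldom be followed beyond perturbation theory. The $\ttb$-deformation is an exception, since its effect on the spectrum is known at finite coupling \cite{Z,SZ,CNST}. For a holographic CFT and one sign of the coupling, it is described by removing the part of the bulk near the boundary \cite{MMV}, and this description extends to higher dimensions \cite{Taylor,HKST}. The boundary at $z=0$ is replaced by a wall at $z=\e$, and the coupling is proportional to $\e^d$. We use the name $\ttb$ for all boundary dimensions $d\geq2$.

Together with the complexity equals volume (CV) proposal \cite{S,SS}, this picture makes the complexity of the deformed theory a geometric quantity. Relations between complexity and a finite cutoff have been studied in \cite{AANZ,Geng,Chandra}, among others.

Our starting point is the work of Faraji Astaneh \cite{FA}, who compared two volumes. For the undeformed theory, a maximal slice ends on a time slice $\sigma$ of the asymptotic boundary and is then cut off at $z=\e$, as in \cite{CMR}. For the deformed theory, the maximal slice ends on the copy of $\sigma$ on the wall. The result of \cite{FA} is
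\be\label{known}
\delta C_V\equiv C_V^{(0)}-C_V^{(\ttb)}=\frac{\e^{3-d}}{G_N}W_\sigma+\cdots\,,\qquad W_\sigma=\frac{1}{2(d-1)^2}\int_\sigma K^2\,,
\ee
where $K$ is the trace of the extrinsic curvature of $\sigma$. The positivity of the Willmore energy $W_\sigma$ was taken to mean that deforming a theory is simpler than renormalizing it. Shahbazi and Sadeghi \cite{ShS} extended \eqref{known} to the complexity equals anything proposal, and found a series of Willmore functionals weighted by bulk curvature invariants. Both papers keep the embedding of the slice to first order in $z^2$, and for the volume the series of \cite{ShS} reduces to \eqref{known}.

Formula \eqref{known} does not depend on the state. It gives zero on the constant time slices of any static boundary, and it does not fix the sign of $\delta C_V$ at finite coupling. In this paper we address these three points, with the following results.
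\begin{itemize}
\item To all orders in $\e$, the deformed complexity equals the undeformed complexity of a shifted slice, \eqref{shift}. This gives an all-order formula for $\delta C_V$, \eqref{master}, from which we obtain the first state-dependent term and the next local term, \eqref{structure} and \eqref{W1}.
\item For any state and slice, the first nonvanishing term of $\delta C_V$ is a positive square, \eqref{square}.
\item How small the coupling must be for positivity depends on the slice and the state. There are examples with $\delta C_V<0$ at arbitrarily small $\e$, \eqref{negative}.
\item If the removed region is static, $\delta C_V$ is nonnegative and nondecreasing at finite coupling, \eqref{monotone}.
\item For slices of small slope in the planar vacuum, the Willmore energy is replaced by an explicit nonlocal functional that is valid at every coupling, \eqref{uniform}.
\end{itemize}
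We work with classical Einstein gravity. Like the computations in \cite{CMR,FA}, ours presuppose that the undeformed maximal slices exist and have a near-boundary expansion. We state this assumption in Section \ref{s:two}.

Section \ref{s:all} contains the all-order computation. In Section \ref{s:sign} we study the sign at small coupling, and in Section \ref{s:finite} we turn to finite coupling. Section \ref{s:conc} concludes. The local geometry and the analytic estimates are collected in two appendices.

\section{Complexity equals volume to all orders}\label{s:all}
\subsection{The two complexities}\label{s:two}
We set the AdS radius to one and write the metric near the boundary as
\be
ds^2=\frac{1}{z^2}\left(dz^2+g_{ij}(z,x)\,dx^idx^j\right),
\ee
so that $\e^2$ is the $\rho_c$ of \cite{FA}. We take the vacuum Einstein equations to hold near the boundary. Then $g(z)=g+O(z^2)$, and the terms below order $z^d$ are even in $z$ and local in the boundary metric $g$. For $d\geq3$ one has $g(z)=g-z^2S+\cdots$, where $S_{ij}$ is the Schouten tensor of $g$ \cite{HSS}.

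The slice $\sigma$ is closed and may have several components. It lies at $t=0$ in Gaussian normal coordinates $(t,y^a)$ of $g$. Its metric, covariant derivative, future normal and extrinsic curvature are $h_{ab}$, $D_a$, $n$ and $K_{ab}=\frac12\p_th_{ab}$. We put $H=K/(d-1)$, and $\int_\sigma$ includes the measure $\sqrt h$.

Let $\Sigma[f]$ be the maximal slice ending on the boundary slice $t=f(y)$, and let $U_\e[f]$ be the volume of its part inside the wall. Let $V_\e$ be the supremum of the volumes of piecewise smooth spacelike slices inside the wall that end on $\sigma_\e=\{t=0,\,z=\e\}$. The quantity \eqref{known} is then
\be
\delta V(\e)\equiv G_N\,\delta C_V=U_\e[0]-V_\e\,.
\ee
We assume the following for all $f$ near zero.
\begin{enumerate}
\item[(i)] $\Sigma[f]$ exists and its part inside the wall is compact. It is a true maximum: replacing a compact piece by another spacelike piece with the same boundary does not increase the volume.
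\item[(ii)] $\Sigma[f]$ depends smoothly on $f$. Near the boundary it is a graph $t=T[f](z,y)=f(y)+O(z^2)$, with an asymptotic expansion in $z^m\log^pz$ that can be differentiated term by term in $z$, $y$ and $f$.
\end{enumerate}
Nothing is assumed about the existence or regularity of a maximizer for $V_\e$. Estimates on functions of $y$ below hold with any fixed number of $y$-derivatives, and $\log^*$ stands for some fixed power of the logarithm.

It is convenient to describe the slice by its tilt $\eta$. In the rescaled metric $dz^2+g(z)$, write its unit normal as
\be\label{tilt}
N=\cosh\eta\;n_z+\sinh\eta\;\p_z\,,\qquad \tanh\eta=\frac{\p_zT}{|d(t-T)|_{g(z)}}\,.
\ee
Here $n_z$ is the unit normal, with respect to $g(z)$, of the cut of the slice at fixed $z$. Let $K_z$ be the trace of the extrinsic curvature of this cut. In appendix \ref{appA} we show that the slice is maximal precisely when
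\be\label{eom}
(\p_z+\tanh\eta\;n_z)\,\eta+K_z=\Big(\frac dz-\frac12g^{ij}\p_zg_{ij}\Big)\tanh\eta\,.
\ee
At order $z^{m-1}$ this equation fixes $(m-d)\eta_m$ in terms of lower coefficients, and below order $z^d$ it preserves the property that $\eta$ is odd in $z$. As for minimal submanifolds \cite{GW}, one therefore has
\be\label{eta}
\eta=\sum_{m\ \mathrm{odd},\ m<d}\eta_m\,z^m+z^d\,(P+b\log z)+O(z^{d+1}\log^*z)\,,\qquad \eta_1=H\,.
\ee
The coefficients $\eta_m$ and $b$ are local in the boundary geometry, and $b=0$ for even $d$. The function $P(y)$ is not fixed locally and depends on the state.

We also need the first variation of the volume. For a family of maximal slices it reduces to a term on the wall,
\be\label{first}
\frac{d}{d\lambda}U_\e[f_\lambda]=\e^{-d}\int d^{d-1}y\,\sqrt{-g(\e)}\;\sinh\eta\;\p_\lambda T\,,
\ee
with the integrand evaluated on the cut of $\Sigma[f_\lambda]$ at $z=\e$.

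\subsection{The deformation as a shift of the time slice}
The idea is to find an undeformed slice that passes through $\sigma_\e$. Define $\Theta[f]=T[f](\e,\cdot)-f$. By (ii), $\Theta$ and its derivatives with respect to $f$ are $O(\e^2)$. Set
\be\label{iter}
f_0=0\,,\qquad f_{j+1}=-\Theta[f_j]\,.
\ee
Each step gains a factor $\e^2$ and uses finitely many $y$-derivatives. Hence $\Sigma[f_j]$ misses $\sigma_\e$ by
\be
T[f_j](\e,\cdot)=f_j-f_{j+1}=O(\e^{2j+2})\,.
\ee
Choose a smooth function $\chi$ supported in $(\frac12,2)$ with $\chi(1)=1$. Replace $T[f_j]$ by $T[f_j]-\chi(z/\e)(f_j-f_{j+1})$, and call the new hypersurface $\Sigma'$. It passes through $\sigma_\e$ and agrees with $\Sigma[f_j]$ outside the shell $\e/2<z<2\e$. Its slope has changed by $O(\e^{2j+1})$, so it is spacelike for small $\e$. The shell has volume $O(\e^{1-d})$, so the volume on either side of the wall has changed by $O(\e^{2j+2-d})$.

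The part of $\Sigma'$ inside the wall is a competitor for $V_\e$, which gives $V_\e\geq U_\e[f_j]-O(\e^{2j+2-d})$. Conversely, take any competitor for $V_\e$ and join it to the part of $\Sigma'$ outside the wall. The result differs from $\Sigma[f_j]$ in a compact set, so (i) gives $V_\e\leq U_\e[f_j]+O(\e^{2j+2-d})$. We conclude that, for every $j$,
\be\label{shift}
V_\e=U_\e[f_j]+O(\e^{2j+2-d})\,.
\ee
\emph{To all orders, the deformed complexity of $\sigma$ is the undeformed complexity of the slice $t=f_j$.} Since $f_j=-\frac12H\e^2+\cdots$ for $j\geq1$, the shift begins as a step of backward mean curvature flow. This resembles the description of $\ttb$ as a state-dependent change of coordinates \cite{DGM,CNT}, although we do not use that description.

Integrating \eqref{first} along $f_\lambda=\lambda f_j$ now gives
\be\label{master}
\delta V=-\e^{-d}\int_0^1d\lambda\int d^{d-1}y\,\sqrt{-g(\e)}\;\sinh\eta\;\p_\lambda T\,\Big|_{f=\lambda f_j}+O(\e^{2j+2-d})\,.
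\ee
The right-hand side involves only the near-boundary expansion of undeformed slices. From now on $j$ is taken so large that the last term can be dropped.

\subsection{Corrections to the Willmore energy}
Let $\phi=T[0](\e,\cdot)$ be the time at which the undeformed slice crosses the wall. At leading order $\sinh\eta=H\e$ and $-\p_\lambda T=\phi=\frac12H\e^2$, and \eqref{master} reproduces \eqref{known}.

To go further, insert \eqref{eta}. The local part of $\sinh\eta$ is odd in $\e$, while those of $T$, $f_j$ and $\sqrt{-g}$ are even. They produce local terms of order $\e^{3-d+2k}$. The combination $P+b\log\e$ enters in two ways. It appears in $\sinh\eta$ at order $\e^d$, where it multiplies $\frac12H\e^2$. It also appears in $\phi$ with coefficient $\e^{d+1}/(d+1)$, where it multiplies $H\e$. Its change under the shift is smaller by $\e^2$. The remainder in \eqref{eta}, and the terms of order $z^d$ in the metric, contribute only at order $\e^3\log^*\e$. Therefore
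\be\label{structure}
\delta V=\sum_{0\leq 2k\leq d-1}\e^{3-d+2k}\,W_k+\frac{d+3}{2(d+1)}\,\e^2\int_\sigma H\,(P+b\log\e)+O(\e^3\log^*\e)\,,
\ee
where $W_0=W_\sigma$ and every $W_k$ is the integral of a local density on $\sigma$.

Let us compute $W_1$ for $d\geq4$. The change of $K$ under a shift $t=f$ is $\CL f$, where $\CL=D^2-K_{ab}K^{ab}-R_{nn}$. In appendix \ref{appA} we find
\be\label{eta3}
\eta_3=\frac{\CB}{d-3}\,,\qquad \CB=\frac12\left(\CL H+D^aS_{an}+K^{ab}S_{ab}\right)+\frac d3H^3-S^i_i\,H\,.
\ee
The function $T[\lambda f_j](\e,\cdot)$ goes from $\phi$ to zero, and its second derivative in $\lambda$ is $O(\e^6)$. It therefore equals $(1-\lambda)\phi$ to the order we need. Using \eqref{tilt} and $-g^{tt}=1-z^2S_{nn}+\cdots$, the three factors in \eqref{master} are
\be
\begin{split}
\sinh\eta&=H\e+\e^3\Big(\eta_3+\frac{H^3}{6}-\frac{\lambda\,\CL H}{2(d-1)}\Big)+\cdots\,,\\
-\p_\lambda T&=\frac12H\e^2+\frac{\e^4}{4}\Big(\eta_3-\frac{H^3}{3}-\frac12HS_{nn}\Big)+\cdots\,,\\
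\sqrt{-g(\e)}&=\sqrt h\,\Big(1-\frac{\e^2}{2}S^i_i+\frac{\e^2}{2}(1-\lambda)KH+\cdots\Big)\,.
\end{split}
\ee
Multiplying them and integrating over $\lambda$, we obtain
\be\label{W1}
W_1=\int_\sigma\left[\frac34H\eta_3-\frac{H\CL H}{8(d-1)}-\frac18H^2\left(S_{nn}+2S^i_i\right)+\frac{d-1}{8}H^4\right].
\ee
A few comments are in order.
\begin{itemize}
\item Every divergent or finite term of $\delta C_V$ is independent of the state, and $W_0$ and $W_1$ give all of them for $d\leq6$. The state first enters at order $\e^2$, in every dimension. For $d=2$ this is the first correction: $\delta V=\frac\e2\int_\sigma K^2+\frac56\e^2\int_\sigma KP+\cdots$.
\item For $d=3$ the same computation gives $b=-\CB$. The term $\frac34H\eta_3$ in \eqref{W1} is then replaced by $-\frac1{16}Hb$, which comes from integrating $z^3\log z$.
\item An exact example provides a check. Write AdS as $dr^2+\sinh^2r\,ds^2_{\mathrm{dS}}$ with $\sinh r=1/z-z/4$, and let $\sigma$ be the sphere at global de Sitter time $t_0$. Both maximal slices are totally geodesic balls. Their area radii at the wall are $R=\sinh r\cosh t_0$ and $R'=(R^2+\sinh^2t_0)^{1/2}$, so that
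\be
\delta V=\Vol(S^{d-1})\int_R^{R'}\frac{x^{d-1}\,dx}{\sqrt{1+x^2}}\,.
\ee
Expanding gives $W_1=-\frac{d-1}{8}\int_\sigma H^2(1-H^2)$ with $H=\tanh t_0$. This agrees with \eqref{W1} for $S_{ij}=\frac12g_{ij}$, where $\eta_3=\frac14H-\frac16H^3$.
\end{itemize}

\section{The sign of the complexity of deformation}\label{s:sign}
\subsection{The leading term is a square}
We now allow any number of the coefficients in \eqref{eta} to vanish. Suppose that $\phi=O(\omega)$ and $\eta(\e)=O(\omega/\e)$ for some $\omega(\e)=O(\e^2)$, where $\eta$ is the tilt of $\Sigma[0]$. By induction, \eqref{iter} gives $f_j=-\phi+O(\e^2\omega)$. Along the path $\lambda f_j$ we then have $-\p_\lambda T=\phi+O(\e^2\omega)$, and the tilt changes by $O(\e\omega)$. Thus \eqref{master} becomes
\be\label{product}
\delta V=\e^{-d}\int_\sigma\eta(\e)\,\phi+O(\e^{1-d}\omega^2)\,.
\ee
Let $a(y)\,z^m\log^pz$ be the first term in the expansion of $\eta$ that is not identically zero. By \eqref{tilt} we have $\p_zT=\eta\,(1+O(z^2))$, so $\phi$ starts with $a\,\e^{m+1}\log^p\e/(m+1)$. Taking $\omega=\e^{m+1}|\log\e|^p$ we find
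\be\label{square}
\delta V=\frac{\e^{2m+1-d}\log^{2p}\e}{m+1}\left(\int_\sigma a^2+o(1)\right).
\ee
If there is no such term, $\omega$ can be any power of $\e$. Hence \emph{for every state and every slice, either $\delta C_V>0$ for all sufficiently small $\e$, or $\delta C_V$ vanishes to all orders.}

The Willmore energy is the case $m=1$. Two further cases describe situations in which \eqref{known} gives zero.
\begin{itemize}
\item If $K\equiv0$ and $d\geq4$, the next candidate is $m=3$. By \eqref{eta3},
\be
\delta V=\frac{\e^{7-d}}{16(d-3)^2}\int_\sigma\left(D^aS_{an}+K^{ab}S_{ab}\right)^2+o(\e^{7-d})\,.
\ee
\item Suppose that $t\to-t$ is an isometry of the boundary metric, though not necessarily a symmetry of the state. The local coefficients in \eqref{eta} are odd under this reflection and so vanish. Letting $\e\to0$ in \eqref{first} shows that $P/G_N$ is the local rate of growth of the undeformed complexity. Thus
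\be\label{growth}
\delta C_V=\frac{G_N\,\e^{d+1}}{d+1}\int_\sigma\bigg(\frac{\delta C_V^{(0)}}{\delta t(y)}\bigg)^{2}+o(\e^{d+1})\,.
\ee
This covers the constant time slices of a flat cylinder, which is the usual setting for $\ttb$.
\end{itemize}
Formula \eqref{product} also explains the sign. The factor $\phi$ is the time by which the undeformed slice has drifted when it reaches the wall. The factor $\eta$ measures the volume gained per unit of drift. The drift is the integral of the tilt, so the two have the same sign as long as a single term dominates the tilt.

\subsection{A negative complexity of deformation}\label{s:neg}
The last remark suggests looking for a tilt that changes sign in the removed region. Consider the eternal black brane with a toroidal horizon, at equal positive Killing times on its two boundaries. Its maximal slice has a constant growth density $P>0$ \cite{CCMMS}. Let $\tau$ be Killing time measured from this slice, and choose on both boundaries the metric
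\be
g=e^{2\mu\tau}\left(-d\tau^2+d\vec x^{\,2}\right).
\ee
The slice $\tau=0$ has $H=\mu$. For $d=2$ this metric is flat, being a Milne cylinder.

The bulk metric and its homogeneous maximal slices do not depend on $\mu$, and they are smooth up to the conformal boundary. Only constant shifts occur in \eqref{iter}, so no other slices are needed. The parameter $\mu$ enters through the Fefferman-Graham coordinates. These are found by solving a noncharacteristic first order equation \cite{GL}, so they depend smoothly on $\mu$. It follows that \eqref{product} holds uniformly for small $\mu$, and that $\eta$ is smooth in $(z,\mu)$.

At $\mu=0$ we have $\eta=Pz^d+O(z^{d+1})$, and for every $\mu$ we have $\eta=\mu z+O(z^2)$. Therefore
\be
\eta=\mu z+Pz^d+O\big(|\mu|z^2+z^{d+1}\big)\,.
\ee
Now let the boundary contract slowly, with $\mu=-\theta P\e^{d-1}$ and $\theta$ fixed. Then $\eta(\e)=(1-\theta)P\e^d$ and $\phi=(\frac1{d+1}-\frac\theta2)P\e^{d+1}$, up to terms with one more power of $\e$. With $\omega=\e^{d+1}$, equation \eqref{product} gives
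\be\label{negative}
\delta V=-(1-\theta)\Big(\frac\theta2-\frac1{d+1}\Big)P^2\,\Vol(\sigma)\,\e^{d+1}+O(\e^{d+2})\,.
\ee
For $\frac2{d+1}<\theta<1$ and small $\e$ this is negative. \emph{In every dimension $d\geq2$, and at every sufficiently small coupling, the deformed theory can be more complex than the regulated original.} There is no conflict with \eqref{square}, because $\mu$ was chosen to depend on $\e$. The example shows that positivity at a given coupling requires a hypothesis on the geometry, even when the bulk solution is fixed and the slice is almost unbent.

\section{Finite coupling}\label{s:finite}
We give two such hypotheses. In this section $\e$ need not be small.

\subsection{Static exteriors}
Suppose that the removed region $z\leq\e$ is foliated by maximal hypersurfaces which are orthogonal to the level sets of $z$, and that one of them is $\Pi=\{t=0\}$. This holds for the slices of constant Killing time in any static exterior, with no spatial symmetry required. It also holds for the Boyer-Lindquist slices of Kerr-AdS. The foliation is needed only between $\Pi$ and $\Sigma=\Sigma[0]$, which we take to be a graph over $\Pi$ in this region. No symmetry is assumed inside the wall.

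Let $\e'<\e$, and denote by a subscript $[\e',\e]$ the part of a hypersurface between the two walls. A competitor for $V_\e$, joined to $\Pi_{[\e',\e]}$, is a competitor for $V_{\e'}$. Hence $V_{\e'}\geq V_\e+\Vol\,\Pi_{[\e',\e]}$. On the other hand $U_{\e'}[0]=U_\e[0]+\Vol\,\Sigma_{[\e',\e]}$. Subtracting,
\be\label{glue}
\delta V(\e)-\delta V(\e')\geq\Vol\,\Pi_{[\e',\e]}-\Vol\,\Sigma_{[\e',\e]}\,.
\ee
We evaluate the right-hand side with a volume current, as in \cite{HH,CEJN}. The unit normal of the foliation is divergence free and tangent to both walls. Its flux through $\Pi_{[\e',\e]}$, which is the volume of $\Pi_{[\e',\e]}$, therefore equals its flux through $\Sigma_{[\e',\e]}$. The latter is $\int\cosh\beta\,dV$, where $\beta$ is the boost angle between $\Sigma$ and the foliation. Moreover $\liminf_{\e'\to0}\delta V(\e')\geq0$ by Section \ref{s:sign}. We arrive at
\be\label{monotone}
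\delta V(\e)-\delta V(\e')\geq\int_{\Sigma_{[\e',\e]}}(\cosh\beta-1)\,dV\,,\qquad
\delta V(\e)\geq\int_{\Sigma_{(0,\e]}}(\cosh\beta-1)\,dV\,.
\ee
\emph{The complexity of deformation is nonnegative and nondecreasing in the coupling.} It vanishes exactly when $\Sigma$ coincides with $\Pi$ outside the wall. Indeed, $\delta V=0$ forces $\beta=0$ there. Conversely, in that case $\Sigma$ passes through $\sigma_\e$, and (i) gives $\delta V=0$. For an eternal Schwarzschild-AdS black hole the result holds at all times, with the wall anywhere outside the horizon.

\subsection{Bent slices in the vacuum}\label{s:vac}
The previous argument does not apply when $K\neq0$, which is the case that \eqref{known} describes. We treat it in the planar vacuum,
\be
ds^2=\frac{1}{z^2}\left(dz^2-dt^2+d\vec x^{\,2}\right),
\ee
with $\vec x$ on an arbitrary flat torus. In this subsection $t$ is Minkowski time, and $\sigma$ is a smooth slice $t=f(\vec x)$ with $|\nabla f|\leq\kappa<1$. We put no bound on its curvature.

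The volume of a graph $t=T(z,\vec x)$ is $\int z^{-d}\sqrt{1-|\nabla T|^2}$. Here $\nabla$, the Laplacian $\Delta$ and the indices below refer to the $d$ variables $(z,\vec x)$. The maximal slice satisfies
\be\label{pde}
LT\equiv\Delta T-\frac dzT_z=-\gamma^2\,T_iT_jT_{ij}\,,\qquad\gamma=(1-|\nabla T|^2)^{-1/2}\,.
\ee
It has the expansion (ii) at $z=0$. In place of compactness we impose the usual condition at the Poincar\'e horizon: $T$ is bounded and $\nabla T\to0$ as $z\to\infty$.

The linear equation $LT^0=0$ has the solution $T^0_k=u(|k|z)f_k$ in an orthonormal Fourier basis. With $\nu=\frac{d+1}2$ and the modified Bessel function $\mathrm K_\nu$,
\be
u(s)=\frac{s^\nu\,\mathrm K_\nu(s)}{2^{\nu-1}\Gamma(\nu)}\,,\qquad r(s)\equiv-\frac{u'(s)}{u(s)}=\frac{\mathrm K_{\nu-1}(s)}{\mathrm K_\nu(s)}\in(0,1)\,.
\ee
Put $\phi=T(\e,\cdot)-f$. A competitor for $V_\e$ is a spacelike graph $T-\psi$ over $z\geq\e$ with $\psi(\e,\cdot)=\phi$. Expand the square root about $\nabla T$ and integrate the linear term by parts using \eqref{pde}. There is no contribution from infinity, since $\psi$ grows at most linearly. This gives
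\be\label{taylor}
\Vol(T)-\Vol(T-\psi)=\e^{-d}\langle\gamma T_z,\phi\rangle+\int_{z>\e}z^{-d}\,Q\,,\qquad
\frac12|\nabla\psi|^2\leq Q\leq\frac{|\nabla\psi|^2}{2(1-v^2)^{3/2}}\,.
\ee
The bracket is the $L^2$ product at $z=\e$, and $v$ is the larger of the slopes of the two graphs. The bounds on $Q$ come from the eigenvalues of the Hessian of $\sqrt{1-|p|^2}$.

The minimum of $\int z^{-d}|\nabla\psi|^2$ is attained at $\psi^0_k=\phi_k\,u(|k|z)/u(|k|\e)$. It equals $\e^{-d}\langle\phi,\Lambda\phi\rangle$, where $\Lambda$ multiplies the mode $k$ by $|k|\,r(|k|\e)$. Since $\delta V$ is the infimum of \eqref{taylor} over $\psi$,
\be\label{I}
\delta V\geq I\equiv\e^{-d}\Big(\langle\gamma T_z,\phi\rangle+\frac12\langle\phi,\Lambda\phi\rangle\Big)\,.
\ee
If we replace $T$ by $T^0$ and $\gamma$ by one, then $T_z$ becomes $-|k|ruf_k$ and $\phi$ becomes $-(1-u)f_k$. The quantity $I$ turns into
\be\label{CW}
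\CW_\e[f]=\frac{1}{2\e^d}\sum_k|k|\;r(|k|\e)\left[1-u(|k|\e)^2\right]|f_k|^2\,.
\ee
It remains to control the nonlinear terms. This needs care, because for $|k|\e\ll1$ the difference $\delta V$ is much smaller than the nonlinear corrections to the two volumes separately. In appendix \ref{appB} we prove that $|I-\CW_\e|\leq C\kappa^2\CW_\e$, and we construct a competitor showing that $\delta V\leq I+C\kappa\CW_\e$. Thus \emph{there are constants $\kappa_d>0$ and $C$, depending only on $d$, such that for all $\kappa\leq\kappa_d$ and all $\e>0$}
\be\label{uniform}
(1-C\kappa^2)\,\CW_\e[f]\;\leq\;G_N\,\delta C_V\;\leq\;(1+C\kappa)\,\CW_\e[f]\,.
\ee
We end with some comments on this result.
\begin{itemize}
\item Taking $C\kappa_d^2<1$, we get $\delta C_V>0$ at every coupling unless $f$ is constant.
\item For $|k|\e\ll1$ one has $r\simeq s/(d-1)$ and $1-u^2\simeq s^2/(d-1)$, with $s=|k|\e$. So $\CW_\e$ reduces to $\e^{3-d}W_\sigma$ at quadratic order in $f$. For $|k|\e\gg1$ the kernel grows like $|k|$ rather than $|k|^4$. The Willmore energy therefore overestimates the cost of bends shorter than the cutoff, by a factor of order $(|k|\e)^3$.
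\item In two dimensions $u=(1+s)e^{-s}$, and the answer is elementary:
\be
\CW_\e[f]=\frac1{2\e}\sum_k\frac{k^2}{1+|k|\e}\left[1-(1+|k|\e)^2e^{-2|k|\e}\right]|f_k|^2\,.
\ee
\item Expanding the kernel checks Section \ref{s:all}. For $d\geq4$ its first relative correction is $-d\,k^2\e^2/[2(d-1)(d-3)]$, which matches the part of \eqref{W1} quadratic in $f$. For $d=2$ it is $-\frac53|k|\e$, which matches \eqref{structure} with $H_k=-k^2f_k$ and $P_k=|k|^3f_k$.
\end{itemize}

\section{Conclusion}\label{s:conc}
We have shown that, to all orders in the cutoff, the $\ttb$-deformation acts on volume complexity by shifting the time slice. The Willmore energy of \cite{FA} is the first term produced by this shift. It is followed by further local terms, and then by a term that couples the mean curvature of the slice to the state. When the local terms vanish, the complexity of deformation is governed by the square of the rate of complexity growth.

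This tells us in what sense deforming a theory is simpler than renormalizing it. The statement holds to all orders for any fixed state and slice. It holds at finite coupling for static exteriors, and for slices of small slope in the planar vacuum. It is false as a general inequality at any fixed small coupling, since the contraction of the boundary can compete with the growth of the interior.

Some questions remain open. We have not computed $\kappa_d$, and we do not know whether $\delta C_V\geq0$ at finite coupling for steep slices in the vacuum. In a general spacetime we have assumed properties (i) and (ii) rather than derived them from the Einstein equations. We have also not treated the complexity equals action proposal. There the Willmore term was used in \cite{FA} to define a scheme for the undeformed theory, and our results give the further terms that such a scheme would need in order to match the volume beyond leading order.

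\appendix
\section{Setup}\label{appA}
We first derive \eqref{eom}. Work in the metric $dz^2+g(z)$, and let a dot denote $\p_z$. The slice is spanned by the directions of the cut and by the unit vector $e=\sinh\eta\,n_z+\cosh\eta\,\p_z$. The directions of the cut contribute
\be
\cosh\eta\,K_z+\tfrac12\sinh\eta\;\mathrm{tr}_{\rm cut}\,\dot g
\ee
to the trace of the extrinsic curvature. Since $\p_z$ is geodesic, the remaining direction contributes
\be
\langle e,\nabla_eN\rangle=e(\eta)-\langle n_z,\nabla_e\p_z\rangle=e(\eta)-\tfrac12\sinh\eta\;\dot g(n_z,n_z)\,.
\ee
The sum is $\bar K=\cosh\eta\,K_z+e(\eta)+\frac12\sinh\eta\,g^{ij}\dot g_{ij}$. In the physical metric the trace is $z\bar K-d\sinh\eta$, and setting this to zero gives \eqref{eom}. Its leading order gives $\eta_1=K/(d-1)$.

For \eqref{first}, note that the outward unit conormal of the slice at the wall is $-\e\,e$. A displacement $\delta\tau\,n_z$ of the cut therefore changes the volume by $\e^{-d}\sinh\eta\,\delta\tau$ per unit area of $g(\e)$. The product of $\delta\tau$ with this area element is $\sqrt{-g(\e)}\,\delta T\,d^{d-1}y$.

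Next we find $K_z$ to order $z^2$, for $d\geq3$. The cut is displaced by $\frac12Hz^2$, which changes $K$ by $\frac12z^2\CL H$. A change $k_{ij}$ of the metric changes it by
\be
\tfrac12K\,k_{nn}+\tfrac12\p_tk^a_a-D^ak_{an}\,,
\ee
and in our case $k=-z^2S$. The normal component of the Bianchi identity $\nabla^iS_{ij}=\p_jS^i_i$ reads $\p_tS^a_a=D^aS_{an}-KS_{nn}-K^{ab}S_{ab}$. Combining these,
\be
K_z=K+z^2K_2+\cdots\,,\qquad K_2=\tfrac12\left(\CL H+D^aS_{an}+K^{ab}S_{ab}\right).
\ee
For $d\geq4$, the order $z^2$ of \eqref{eom} is $3\eta_3+K_2=d\,(\eta_3-\frac13H^3)+S^i_iH$, which is \eqref{eta3}. For $d=3$ the coefficient of $z^3$ in $\eta$ drops out, and the same equation gives $b=-\CB$.

\section{Estimates for the vacuum slice}\label{appB}
Here we complete the proof of \eqref{uniform}. We use a Bernstein gradient bound, a Cordes perturbation argument, and standard elliptic estimates, for which see \cite{GT}. By scaling we set $\e=1$ and write $\CW=\CW_1[f]$. All estimates are made mode by mode or locally on the covering space, so the constants do not depend on the torus. The symbol $\lesssim$ allows a constant depending only on $d$, and we take $\kappa\leq\frac12$.

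\subsection*{The slope}
Put $q=\frac12|\nabla T|^2$ and $a^{ij}=\delta^{ij}+\gamma^2T_iT_j$, so that \eqref{pde} reads $a^{ij}T_{ij}=d\,T_z/z$. Where $q>0$, let $\simeq$ denote equality up to terms linear in $\nabla q$ with locally bounded coefficients. Differentiating the equation along $\nabla T$ gives
\be
a^{ij}q_{ij}\simeq|\nabla^2T|^2-d\,T_z^2/z^2\,.
\ee
Since $T_{ij}T_j=q_i$, the trace of $\nabla^2T$ over the $d-1$ directions orthogonal to $\nabla T$ is $\simeq d\,T_z/z$. The square of this trace is at most $(d-1)|\nabla^2T|^2$, and $d^2/(d-1)>d$. So $q$ is a subsolution of a linear elliptic equation. By the strong maximum principle it is bounded by its values at $z=0$ and $z=\infty$. Hence
\be\label{slope}
|\nabla T|\leq\kappa\,,\qquad |\CE|\lesssim\kappa^2|\nabla^2T|\,,
\ee
where $\CE$ is the right-hand side of \eqref{pde}.

\subsection*{A weighted estimate}
Define
\be
\|F\|_w^2=\int\min(z^2,z^{-2})\,|F|^2\,dz\,d^{d-1}x\,,\qquad\nn{F}^2=\|\nabla^2F\|_w^2+\|F_z/z\|_w^2\,.
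\ee
The norm $\nn T$ is finite and $\CE$ is bounded. Indeed, $\nabla^2T$ and $T_z/z$ are bounded near $z=0$ by (ii), and $|\nabla^2T|\lesssim1/z$ by \eqref{slope} and interior estimates.

The difference $E=T-T^0$ is bounded, vanishes at $z=0$, and solves $LE=\CE$. We claim that
\be\label{weighted}
\nn E\lesssim\|\CE\|_w\,.
\ee
Split $\CE$ into its parts supported in $z<1$ and $z>1$. It is then enough to prove the bound for each of the two weights $z^{\pm2}$ separately, and for each Fourier mode. These weights are homogeneous, so a mode with $k\neq0$ can be scaled to $|k|=1$.

The homogeneous solutions are then $u$ and $\tilde u=z^\nu\mathrm I_\nu(z)$, with Wronskian proportional to $z^d$. The boundary conditions select
\be
E(z)=-c\,u(z)\int_0^z\tilde u(z')\,\CE(z')\,\frac{dz'}{z'^d}-c\,\tilde u(z)\int_z^\infty u(z')\,\CE(z')\,\frac{dz'}{z'^d}\,,
\ee
with $c$ depending only on $d$. The behaviour of the Bessel functions at zero and at infinity gives
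\be
\begin{gathered}
u+|u'|+|u'|/z\lesssim(1+z)^{d/2}e^{-z}\,,\qquad \tilde u/z^d\lesssim z\,(1+z)^{-1-d/2}e^{z}\,,\\
\tilde u+\tilde u'+\tilde u'/z\lesssim z^{d-1}(1+z)^{1-d/2}e^z\,.
\end{gathered}
\ee
Consider the kernels that map $\CE$ to $E$, $E'$ and $E'/z$, multiplied by $(z/z')^{\pm1}$ to account for the weight. Powers of $(1+z)/(1+z')$ can be absorbed into half of the factor $e^{-|z-z'|}$. The kernels are then bounded by a constant times
\be
\frac{z'}{1+z'}\Big(\frac z{z'}\Big)^{\pm1}e^{-\frac34(z-z')}\quad(z'<z)\,,\qquad\quad
\Big(\frac z{z'}\Big)^{d-1\pm1}\,\frac{1+z}{z'}\,e^{-\frac34(z'-z)}\quad(z'>z)\,,
\ee
where we have in fact used only a quarter of the exponential. For $d\geq2$, both are $\lesssim e^{-|z-z'|/2}+\mathbf 1_{z'>z}/z'$. This kernel is bounded on $L^2(0,\infty)$, by the inequalities of Young and Hardy. The equation $E''=\CE+d\,E'/z+E$ then bounds $E''$. For $k=0$ we have $E'/z=-\int_z^\infty(z/z')^{d-1}\CE\,dz'/z'$, and Hardy's inequality applies directly. This proves \eqref{weighted}.

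By \eqref{slope} and \eqref{weighted}, $\nn E\lesssim\kappa^2(\nn{T^0}+\nn E)$. For small $\kappa$ the last term can be absorbed. The squares of $u$, $u'$, $u''$ and $u'/s$ are all $\lesssim e^{-s}$, so
\be
\nn{T^0}^2\lesssim\sum_k|k|^4|f_k|^2\int_0^\infty\min(z^2,z^{-2})\,e^{-|k|z}\,dz\lesssim\sum_k\min(|k|^4,|k|)\,|f_k|^2\lesssim\CW\,.
\ee
The last step holds because the kernel in \eqref{CW} is positive and continuous for $k\neq0$, and behaves like $|k|^4$ at zero and like $|k|$ at infinity. Therefore
\be\label{Ebound}
\nn E\lesssim\kappa^2\,\CW^{1/2}\,,\qquad\nn T\lesssim\CW^{1/2}\,.
\ee

\subsection*{The lower bound}
Let $\|\cdot\|$ be the $L^2$ norm on the torus, and put $\|\phi\|_{1/2}^2=\sum_k(1+|k|)|\phi_k|^2$. For $z\leq1$ we have $\|E(z)\|^2\leq\int_0^1\|E_z\|^2dz\leq\nn E^2$. The one-dimensional trace inequality on $[\frac12,1]$ gives
\be
(1+|k|)\,|E_k(1)|^2\lesssim\int_{1/2}^1\left((1+|k|^4)|E_k|^2+|E_k'|^2\right)dz\,,
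\ee
so $\|E(1)\|_{1/2}\lesssim\nn E$. In the same way $\|F_z(1)\|\lesssim\nn F$ for $F=E$, $T^0$ and $T$. The linear drift $\phi^0=T^0(1)-f$ satisfies $\|\phi^0\|^2_{1/2}\lesssim\CW$, because $1-u\lesssim\min(|k|^2,1)$.

Now $\phi-\phi^0=E(1)$ and $\gamma T_z-T^0_z=E_z+(\gamma-1)T_z$. Using \eqref{slope} and \eqref{Ebound}, at $z=1$ we find
\be
\|\phi-\phi^0\|_{1/2}+\|\gamma T_z-T_z^0\|\lesssim\kappa^2\CW^{1/2}\,,\qquad\|\phi\|_{1/2}+\|T^0_z\|\lesssim\CW^{1/2}\,.
\ee
Since $0\leq\Lambda\leq|k|$, substitution in \eqref{I} gives $|I-\CW|\lesssim\kappa^2\CW$.

\subsection*{The upper bound}
The minimizer $\psi^0$ need not have a small slope near the wall, so we modify it there. By \eqref{slope}, $|\phi|\leq\kappa$ and $|\nabla\phi|\leq2\kappa$. Put $\ell=z-1$, and for $\alpha=0$ or $\alpha=\kappa$ define
\be
M_\alpha(s)=\exp\big(\alpha-\sqrt{s^2+\alpha^2}\,\big)\,,\qquad (p_\alpha)_k(\ell)=M_\alpha(|k|\ell)\,\phi_k\,.
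\ee
Each $M_\alpha$ is a mixture of Gaussians, and hence the Fourier transform of a probability density. Thus $p_\alpha$ is the average of $\phi(\vec x+\ell\vec Y)$ over a random vector $\vec Y$, and $|p_\alpha|\leq\kappa$.

For $\alpha=\kappa$ the second moment of $\vec Y$ is $(d-1)/\kappa$, which gives $|\nabla p_\kappa|\lesssim\kappa^{1/2}$. For $\alpha=0$ the density is the Poisson kernel. Then $p_0$ is harmonic, and the two bounds on $\phi$ give $|\nabla p_0|\lesssim\kappa\log(2+1/\ell)$. Take a smooth function $\chi(\ell)$ that equals one near zero and vanishes for $\ell\geq1$, and set
\be
\psi=\psi^0+\chi\,(p_\kappa-p_0)\,.
\ee
We first bound its slope. The function $\zeta=\psi^0-\chi p_0$ vanishes on the wall and obeys $|\zeta|\leq2\kappa$ by the maximum principle. Also $|L\zeta|\lesssim\kappa\log(2+1/\ell)$, which is locally in every $L^p$ with $p<\infty$. The interior and boundary $W^{2,p}$ estimates on unit balls, with $p>d$, give $|\nabla\zeta|\lesssim\kappa$. Since $\psi=\zeta+\chi p_\kappa$, we get $|\nabla\psi|\lesssim\kappa^{1/2}$. Hence $T-\psi$ is spacelike for small $\kappa$, and $v^2\lesssim\kappa$ in \eqref{taylor}.

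Next we bound its energy. The correction $\chi(p_\kappa-p_0)$ vanishes on the wall, so it is orthogonal to $\psi^0$ in the form $\int z^{-d}|\nabla\psi|^2$. Furthermore
\be
|M_\kappa-M_0|\lesssim\kappa\,e^{-s}\,,\qquad|M_\kappa'-M_0'|\lesssim\left(\kappa+\min(1,\kappa^2/s^2)\right)e^{-s}\,,
\ee
so the squares of both integrate to $O(\kappa)$. It follows that
\be
\int_{z>1}z^{-d}|\nabla\psi|^2\leq\langle\phi,\Lambda\phi\rangle+C\kappa\,\|\phi\|_{1/2}^2\,.
\ee
Inserting this in \eqref{taylor}, and using $\|\phi\|^2_{1/2}\lesssim\CW$, gives $\delta V\leq I+C\kappa\CW$. This completes the proof of \eqref{uniform}.

\end{document}
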